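\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Point Identification of Spillover Effects\\ Under Two-Sided Noncompliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study what a binary instrument identifies when noncompliance is two-sided and spillovers affect both take-up and outcomes. I work in the exchangeable model of \citet{VB}, with group members drawn independently given an unrestricted group effect. Nonnegatively weighted averages of direct and spillover effects are point identified if groups have at least seven members and a covariate that predicts compliance takes at least three values. The estimands reweight the data by a sign computed from two triples of peers. They require neither variation in saturation nor independence between outcomes and peers' compliance types. Both numbers are sharp: with six or fewer members, or with a binary covariate, even the sign of the effects is unidentified on an open set of distributions, under every design. When dependence within groups is arbitrary, the same construction identifies nonnegatively weighted effects up to an error that is exponentially small in the group size.
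\end{abstract}

\section{Introduction}

Encouragement designs are a leading way to learn how a treatment affects the people around its recipients \citep{DS}. In many of them, noncompliance runs in both directions. Some people decline the treatment, others obtain it without encouragement, and both decisions may respond to the encouragement of peers. \citet{VB} shows that the usual instrumental variables (IV) estimands then mix direct and spillover effects. He restores identification for pairs under one-sided noncompliance. For larger groups and two-sided noncompliance, he assumes that potential outcomes are independent of peers' compliance types, given own type. That assumption fails when unobserved features of a village or a school drive both take-up and outcomes, which is the correlated effects problem of \citet{Manski}. To my knowledge, it has remained open whether a binary instrument can point identify direct and spillover effects in this case.

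This paper answers the question and makes three contributions. First, I show that point identification is possible. I keep the assumption that spillovers depend only on the numbers of assigned and treated peers, and I let members be independent draws given a group effect that is completely unrestricted. The researcher needs one baseline covariate related to compliance. This covariate may affect outcomes, and its relation to compliance may change direction from one group to the next. I construct an observable sign, based on triples of peers, under which the number of treated peers behaves as if it had been randomized with the number of assigned peers held fixed. Theorem \ref{thm:id} uses it to identify direct effects on compliers and spillover effects on always-takers, compliers and never-takers. Each group is weighted by a squared determinant. The result holds at a fixed group size, and even when all groups have the same saturation.

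Second, I show that the requirements of this construction, seven members and three covariate values, cannot be reduced by any method. If either fails, Theorem \ref{thm:sharp} gives an open set of distributions of the data, each of which is consistent both with all effects being positive and with all effects being negative. This holds under every design. In particular, without covariates no group size is large enough.

Third, I remove the sampling assumption. Theorem \ref{thm:dep} allows arbitrary dependence among all members' compliance types and potential outcomes. The estimands remain weighted averages of the same unit-level effects, and the bias due to negative weights has an identified bound that can be made exponentially small in the group size. I also show that, under the sampling assumption, the weights can be equalized in large groups, which recovers ordinary average effects.

These results belong to the literature on IV under interference. \citet{KI} and \citet{DiT} identify effects by excluding spillovers in take-up, the latter under one-sided noncompliance. \citet{IJM} and \citet{HY} allow such spillovers and identify complier parameters that can combine changes in own and peers' treatments. \citet{KLH}, \citet{NO} and \citet{AMSS} derive bounds. \citet{Wu} obtains point identification for pairs from richer variation in the instruments, and points out that binary instruments require further restrictions, such as one-sided noncompliance. Unlike the last four papers, I rely on exchangeability of peers.

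Several ingredients have precedents. Signed weights that isolate a latent subpopulation go back to \citet{IR} and \citet{Abadie}. Interactions of assignment and covariates have been used as additional instruments under restrictions on effect heterogeneity \citep{Small}, and \citet{BH} obtain instruments from chance variation in assignments. \citet{Kong} multiplies determinants from two disjoint samples to estimate a squared determinant without bias, and I use the same device. The new elements are the identity for triples (Lemma \ref{lem:triple}), the identification of heterogeneous spillover effects that follows from it, and the converse.

Section \ref{sec:setup} presents the model. Section \ref{sec:id} contains the identification results and Section \ref{sec:sharp} their converse. Section \ref{sec:est} covers estimation, Section \ref{sec:ext} gives the generalizations, and Section \ref{sec:conc} concludes. Proofs are in the appendix.

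\section{Setup}\label{sec:setup}

The data consist of independent and identically distributed (iid) groups of $n$ members, and spillovers stay within groups. I omit the group index and list the members of each group in random order. Unit $i$ has a binary assignment $Z_i$, a binary treatment status $D_i$, an outcome $Y_i$ and a baseline covariate $X_i$. Let $K=\sum_jZ_j$ be the number of assigned members, $W_i=K-Z_i$ the number of assigned peers, and $S_i=\sum_{j\ne i}D_j$ the number of treated peers.

\begin{assumption}[Exclusion and exchangeability]\label{a:exch}
There are potential treatment statuses $D_i(z,w)$ and integrable potential outcomes $Y_i(d,s)$ such that $D_i=D_i(Z_i,W_i)$ and $Y_i=Y_i(D_i,S_i)$.
\end{assumption}

Let $V_i$ collect $X_i$ and all of unit $i$'s potential treatment statuses and outcomes. Except in Section \ref{sec:sharp}, I fix a number $k$ with $0<k<n$ and $\P[K=k]>0$, and \emph{all probabilities are conditional on $K=k$}.

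\begin{assumption}[Random assignment]\label{a:rand}
$\mathbf{Z}=(Z_1,\ldots,Z_n)$ is uniformly distributed over the vectors with $k$ ones, and is independent of $(V_1,\ldots,V_n)$.
\end{assumption}

This covers Bernoulli designs, randomized saturation designs, and experiments that assign the same number of units in every group. The saturation itself need not be exogenous.

\subsection{Compliance Types}

When $k$ members are assigned, unit $i$'s treatment status is $D_i^1=D_i(1,k-1)$ if she is one of them and $D_i^0=D_i(0,k)$ otherwise.

\begin{assumption}[Monotonicity]\label{a:mono}
$D_i^1\ge D_i^0$.
\end{assumption}

The indicators $A_i=D_i^0$, $C_i=D_i^1-D_i^0$ and $N_i=1-D_i^1$ mark the always-takers, compliers and never-takers \emph{at saturation $k$}. A unit's type can change with $k$ in any way. Assumptions \ref{a:exch}--\ref{a:mono} follow from Assumption 7 of \citet{VB} when the design treats members symmetrically and ignores their covariates.\footnote{Numbered references to that paper are to its arXiv version.} In place of independence of peers' types, I use the usual model for clustered data.

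\begin{assumption}[Cluster sampling]\label{a:clus}
There is an unobserved group effect $\theta$ such that $V_1,\ldots,V_n$ are iid given $\theta$, and $(\theta,V_1,\ldots,V_n)$ is independent of $\mathbf{Z}$.
\end{assumption}

Neither the dimension of $\theta$ nor its role is restricted. It may shift covariates, compliance types, outcome levels and treatment effects at once. Within a group, selection on gains is unrestricted too. For example, let take-up be a game of incomplete information, as in \citet{BD}, in which members see $\theta$ and $\mathbf{Z}$ but not one another's covariates or iid shocks. If play follows a symmetric equilibrium selected on the basis of $(\theta,K)$, take-up has the form in Assumptions \ref{a:exch} and \ref{a:clus}, however many equilibria there are.

Choose three disjoint sets of covariate values, called categories, and let $\mathbf{x}_i$ be the column vector of their three indicators. Define
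\[
\delta=\det\,\E\big[\mathbf{x}_i\,(A_i,C_i,N_i)\,\big|\,\theta\big],
\]
the determinant of the group's table of probabilities by category and type.

\begin{assumption}[Relevance]\label{a:rel}
$\P[\delta\ne0]>0$.
\end{assumption}

To interpret this condition, plot for each category the take-up rate when assigned against the take-up rate when unassigned. Then $\delta\ne0$ if all three categories occur and the three points are not collinear. In a logit model with distinct category intercepts and a positive coefficient on assignment, the points lie on a strictly concave curve, so the condition holds. It requires all three types to be present, and thus noncompliance to be two-sided.

\subsection{Causal Parameters}

The unit-level effects of interest are the direct effect $Y_i(1,s)-Y_i(0,s)$ and the spillover effect $Y_i(d,s+1)-Y_i(d,s)$. In the spirit of \citet{IA}, the goal is to identify an average of effects of one kind with nonnegative weights, which I call a \emph{local average effect}. The two obvious comparisons fail. Changing the saturation moves unit $i$'s own treatment together with her peers'. Comparing values of $S_i$ at a fixed saturation compares groups with different $\theta$.

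\begin{remark}[Independence of peers' types]
Proposition 6 of \citet{VB} states that, if potential outcomes are independent of peers' types given own type, then
\begin{equation}\label{eq:vb}
\E[Y_i\mid D_i=d,Z_i=z,S_i=s,W_i=w]=\E[Y_i(d,s)\mid D_i(z,w)=d].
\end{equation}
This is correct if types are also independent across members, but can fail otherwise, because $S_i$ is then informative about own type. Let half of the groups consist entirely of always-takers, with $Y_i(d,s)\equiv1$, and half entirely of compliers, with $Y_i(d,s)\equiv0$. Outcomes are determined by own type, so the assumption holds. For $(d,z,w)=(1,1,0)$, the left side of \eqref{eq:vb} is $0$ at $s=0$ and $1$ at $s=n-1$, while the right side is $1/2$. Equation \eqref{eq:seven} below is a weighted version of \eqref{eq:vb} that remains valid under correlated types.
\end{remark}

\section{Identification Under Two-sided Noncompliance}\label{sec:id}

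\subsection{Triples of Peers}

Give each unit the rank $\rho_j=1+Z_j+2(1-D_j)$. Thus unassigned takers have rank 1, assigned takers rank 2, unassigned non-takers rank 3, and assigned non-takers rank 4. For an ordered triple of units $T=(j_1,j_2,j_3)$, define
\begin{align*}
\sigma_T&=\operatorname{sign}\{(\rho_{j_2}-\rho_{j_1})(\rho_{j_3}-\rho_{j_1})(\rho_{j_3}-\rho_{j_2})\},\\
\chi_T&=\det[\mathbf{x}_{j_1},\mathbf{x}_{j_2},\mathbf{x}_{j_3}],\qquad
\epsilon_T=\det[(A_j,C_j,N_j)]_{j\in T},
\end{align*}
with $\operatorname{sign}(0)=0$. All three take values in $\{-1,0,1\}$, and the first two are observed. The third is nonzero exactly when the triple has one unit of each type.

\begin{lemma}[Triples]\label{lem:triple}
Let Assumption \ref{a:mono} hold. For $\mathbf{z}\in\{0,1\}^T$, let $\sigma_T(\mathbf{z})$ be the value of $\sigma_T$ when $Z_j=z_j$ and $D_j=D_j^{z_j}$ for $j\in T$. Then
\[
\sum_{\mathbf{z}}\sigma_T(\mathbf{z})\,\1\Big(\sum_{j\in T}z_j=a,\ \sum_{j\in T}D_j^{z_j}=b\Big)
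=\begin{cases}\epsilon_T&\text{if }a,b\in\{1,2\},\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

The right side is the same for all four pairs $(a,b)$. After weighting by $\sigma_T$, therefore, the number assigned and the number treated in a triple can be varied separately, without changing the population of triples. Table \ref{tab:triple} shows why. Triples with a repeated type cancel out. In the remaining ones, moving the assignment from the never-taker to the complier adds a treated unit and leaves the saturation, and hence everybody else's take-up, unchanged.

\begin{table}[ht]
\centering
\caption{A triple with types $(A,C,N)$}\label{tab:triple}
\begin{tabular}{ccccc}
Assigned units & Ranks & $\sigma_T$ & Number assigned & Number treated\\ \hline\hline
$N$ & $(1,3,4)$ & 1 & 1 & 1\\
$C$ & $(1,2,3)$ & 1 & 1 & 2\\
$A,N$ & $(2,3,4)$ & 1 & 2 & 1\\
$C,N$ & $(1,2,4)$ & 1 & 2 & 2\\
$A$ & $(2,3,3)$ & 0 & 1 & 1\\
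$A,C$ & $(2,2,3)$ & 0 & 2 & 2\\ \hline
\end{tabular}
\end{table}

\subsection{Local Average Direct and Spillover Effects}

Take unit 1 as the focal unit. Split her peers, by their positions in the list, into $q\ge1$ triples $T_1,\ldots,T_q$ and a possibly empty remainder $R$. Suppose that
\begin{equation}\label{eq:size}
n\ge3q+1,\qquad q+1\le k\le n-q-1.
\end{equation}
Then one can fix an integer $\ell$ with $0\le\ell\le|R|$ and $q+1\le k-\ell\le2q$. Let $\E_\ell$ and $\P_\ell$ denote expectation and probability given that $\ell$ units in $R$ are assigned. Let $S_T$ and $S_R$ be the numbers of treated units in the triples and in $R$, and let $O=(X_j,Z_j,D_j)_{j\in R}$. For $z\in\{0,1\}$ and $t\in\{q,\ldots,2q\}$, define the observable weight
\[
\kappa_{zt}=\frac{1}{c_{zt}}\,\1\Big(Z_1=z,\ S_T=t,\ \sum_{j\in R}Z_j=\ell\Big)\prod_{l=1}^q\sigma_{T_l}\chi_{T_l},
\]
where $c_{zt}=\binom{q}{k-\ell-z-q}\binom{q}{t-q}\binom{|R|}{\ell}\big/\binom{n}{k}$.

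\begin{proposition}[Weighting identity]\label{prop:kappa}
Let Assumptions \ref{a:exch}--\ref{a:mono} and \eqref{eq:size} hold, and let $\omega=\prod_{l=1}^q\epsilon_{T_l}\chi_{T_l}$. For any $h$ for which the expectations exist,
\[
\E[\kappa_{zt}\,h(Y_1,D_1,O)]=\E_\ell\big[\omega\,h\big(Y_1(D_1^z,S_R+t),D_1^z,O\big)\big].
\]
If Assumption \ref{a:clus} also holds, $\omega$ can be replaced by $(6\delta)^q$.
\end{proposition}

The latent weight $\omega$ depends on neither $z$ nor $t$. The data thus reproduce, in a single weighted population, a factorial experiment that sets unit 1's assignment and her number of treated peers. Table \ref{tab:lambda} combines the weights to isolate a class of units, with indicator $I$, at own treatment status $d$.

\begin{table}[ht]
\centering
\caption{Classes of units and their weights}\label{tab:lambda}
\begin{tabular}{lccc}
Class & $I$ & $d$ & $\lambda_t$\\ \hline\hline
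Always-takers & $A_1$ & 1 & $\kappa_{0t}D_1$\\
Treated compliers & $C_1$ & 1 & $(\kappa_{1t}-\kappa_{0t})D_1$\\
Untreated compliers & $C_1$ & 0 & $(\kappa_{0t}-\kappa_{1t})(1-D_1)$\\
Never-takers & $N_1$ & 0 & $\kappa_{1t}(1-D_1)$\\
All units, own assignment $z$ & 1 & $D_1^z$ & $\kappa_{zt}$\\ \hline
\end{tabular}
\end{table}

For a bounded function $\phi=\phi(O)\ge0$, define the spillover and direct estimands
\[
\beta^{\mathsf{S}}=\frac{\E[(\lambda_{t+1}-\lambda_t)\phi Y_1]}{\E[\lambda_t\phi]}\quad(t<2q),\qquad
\beta^{\mathsf{D}}=\frac{\E[(\kappa_{1t}-\kappa_{0t})\phi Y_1]}{\E[(\kappa_{1t}-\kappa_{0t})\phi D_1]}.
\]
Below, $\beta$ stands for either one. For $\beta^{\mathsf{S}}$, let $\Delta(s)=Y_1(d,s+1)-Y_1(d,s)$. For $\beta^{\mathsf{D}}$, let $\Delta(s)=Y_1(1,s)-Y_1(0,s)$ and $I=C_1$.

\begin{theorem}[Point identification]\label{thm:id}
Let Assumptions \ref{a:exch}--\ref{a:rel} and \eqref{eq:size} hold, with $q$ even. For each row of Table \ref{tab:lambda} and each Borel set $\mathcal{Y}$,
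\[
\frac{\E[\lambda_t\phi\,\1(Y_1\in\mathcal{Y})]}{\E[\lambda_t\phi]}
=\frac{\E_\ell[\delta^q\phi I\,\1(Y_1(d,S_R+t)\in\mathcal{Y})]}{\E_\ell[\delta^q\phi I]},
\qquad
\beta=\frac{\E_\ell[\delta^q\phi I\,\Delta(S_R+t)]}{\E_\ell[\delta^q\phi I]},
\]
whenever $\E_\ell[\delta^q\phi I]>0$. This condition holds for $\phi=1$, and for $\phi=\1(S_R=s_0)$ with any $s_0\in\{0,\ldots,|R|\}$. The weights $\delta^q\phi I$ are nonnegative, so $\beta^{\mathsf{S}}$ and $\beta^{\mathsf{D}}$ are local average effects.
\end{theorem}

\begin{corollary}[Seven or more members]\label{cor:seven}
Let Assumptions \ref{a:exch}--\ref{a:rel} hold, with $n\ge7$ and $3\le k\le n-3$. Take $q=2$, fix $s_0\in\{0,\ldots,n-7\}$, and let $\pi=\delta^2\,\P_\ell[S_R=s_0\mid\theta]$. For each row of Table \ref{tab:lambda},
\[
\E[\pi I\,Y_1(d,s)]\big/\E[\pi I]
\]
is identified for $s=s_0+2,\ s_0+3,\ s_0+4$. Hence a local average direct effect on compliers is identified at every $s\in\{2,\ldots,n-3\}$, and a local average spillover effect on each class is identified between any two consecutive values in this range.
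\end{corollary}

The formula is simplest for $n=7$. Writing $\kappa=\sigma_{T_1}\chi_{T_1}\sigma_{T_2}\chi_{T_2}$, for $k\in\{3,4\}$ and $s\in\{2,3,4\}$,
\begin{equation}\label{eq:seven}
\frac{\E[\kappa Y_1\mid D_1=d,Z_1=z,S_1=s]}{\E[\kappa\mid D_1=d,Z_1=z,S_1=s]}
=\frac{\E[\delta^2\,Y_1(d,s)\mid D_1^z=d]}{\E[\delta^2\mid D_1^z=d]}.
\end{equation}
More triples give a longer range of exposures for one population. When $n=3q+1$ with $q$ even, the whole middle third $s=q,\ldots,2q$ of the response function is identified with the common weights $\delta^q$.

\begin{remark}[A common sign]
The second triple serves to square $\delta$. If $\delta$ has the same sign in all groups, $q=1$ already gives local average effects, and four members suffice. This is the case in the logit example when the category intercepts are ordered in the same way in every group.
\end{remark}

\begin{remark}[Testable implications]
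Under Assumptions \ref{a:exch}--\ref{a:mono}, $\E[\kappa_{zt}\phi D_1]$ does not depend on $t$. This placebo restriction says that take-up does not react to the variation in peers' treatments used for identification. Under the conditions of Theorem \ref{thm:id}, one also has $\E[\lambda_t\phi\1(Y_1\in\mathcal{Y})]\ge0$ for every $\mathcal{Y}$.
\end{remark}

\section{Necessity of Seven Members and Three Values}\label{sec:sharp}

This section shows that no other strategy can work with smaller groups or a coarser covariate. To make the negative result stronger, I impose more structure and give the researcher more data.

Let $X_i\in\{1,\ldots,J\}$, where $J=1$ means that there is no covariate, and let outcomes be binary. Impose the full monotonicity condition of \citet{VB},
\[
D_i(0,0)\le\cdots\le D_i(0,n-1)\le D_i(1,0)\le\cdots\le D_i(1,n-1),
\]
which gives $2n+1$ compliance types $\xi_i$. The group effect is $\theta=(p,m)$. Given $\theta$, members are iid, $p_{x\xi}>0$ is the probability that $(X_i,\xi_i)=(x,\xi)$, and
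\[
Y_i(d,s)=\1\big(U_i\le m_{X_i\xi_i}(d,s)\big),\qquad m_{x\xi}(d,s)\in(0,1),
\]
with $U_i$ an independent uniform variable. Let $\Theta$ be the set of all such $\theta$. A \emph{population} is a distribution on $\Theta$. Its \emph{observable law} lists the joint distribution of $(X_i,D_i,Y_i)_{i\le n}$ under each of the $2^n$ assignment vectors, and so determines the distribution of the data under any design that is independent of the members' characteristics.

For spillover effects, let $\Theta_0$, $\Theta_+$ and $\Theta_-$ be the subsets of $\Theta$ on which the differences $m_{x\xi}(d,s+1)-m_{x\xi}(d,s)$ are all zero, all positive and all negative. For direct effects, define these sets using the differences $m_{x\xi}(1,s)-m_{x\xi}(0,s)$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\ge2$, and suppose that $n\le6$ or $J\le2$. Consider either kind of effect, and let $P_0$ be the observable law of any population concentrated on $\Theta_0$ and having full support there. Every observable law sufficiently close to $P_0$ is generated both by a population concentrated on $\Theta_+$ and by a population concentrated on $\Theta_-$. If $J\ge3$, both populations can be chosen so that $\delta\ne0$ almost surely for every $k=1,\ldots,n-1$.
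\end{theorem}

In the first population no unit has a negative effect, and the average effect is positive given any group effect, covariate and type. In the second, the signs are reversed. No function of the data, linear or not, can equal a local average effect in both. Together with Corollary \ref{cor:seven}, this shows that \emph{local average direct and spillover effects are identified throughout the model, subject to relevance, if and only if $n\ge7$ and $J\ge3$}. The theorem concerns exact identification, and does not say that the range of ambiguous effects is wide.

The thresholds have a simple source. Suppose that the covariate distribution of a group's compliers is a mixture of those of its always-takers and never-takers. Then there is a twin group with different odds of take-up that looks the same once the number treated is given. A valid estimand must put zero weight on such groups. With $J\le2$ they form a set with nonempty interior, and weights are polynomials in $p$, so the weights vanish everywhere. With $J\ge3$, a nonzero, nonnegative polynomial that vanishes on them has degree at least six, as $\delta^2$ does. Each peer supplies only one degree.

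\section{Estimation and Inference}\label{sec:est}

Each estimand has the form $\beta=\E[Q]/\E[Q']$ for two observable statistics of a group. Let $Q_g$ and $Q'_g$ be these statistics in group $g$, averaged over all orderings of its members. The averaging leaves their expectations unchanged. When $\phi$ depends only on $S_R$, it reduces to counting the members in each cell defined by category and rank. With $G$ groups that have $K=k$, let $\hat\beta=\bar Q/\bar Q'$ be the ratio of sample means.

\begin{lemma}[Asymptotic normality]\label{lem:clt}
If $\E[Y_1^2]<\infty$ and $\E[Q'_g]\ne0$, then as $G\to\infty$ with $n$ fixed,
\[
\sqrt{G}(\hat\beta-\beta)\to_{\mathcal{D}}\mathcal{N}\big(0,\ \mathrm{Var}[Q_g-\beta Q'_g]/\E[Q'_g]^2\big).
\]
\end{lemma}

The variance is estimated by its sample analog. Since the method relies on chance imbalance between assigned and unassigned peers, the denominator may be small, and the confidence set of \citet{AR} is then preferable. It consists of the values $b$ for which a $t$-test does not reject $\E[Q_g-bQ'_g]=0$, and is found by solving a quadratic inequality.

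\section{Generalizations and Extensions}\label{sec:ext}

\subsection{Arbitrary Dependence Within Groups}

I now drop Assumption \ref{a:clus}. A unit's potential outcomes and compliance type may then depend on the realized characteristics of all her peers.

Let $\mathcal{F}$ be the information in $V_1$ and the unordered collection $\{V_2,\ldots,V_n\}$. Let $\bar\omega=\E[\omega\mid\mathcal{F}]$, which is the average of $\omega$ over all orderings of unit 1's peers. Let $M$ be the $3\times3$ table of counts of these peers by category and type, and define
\[
\eta=\frac{6\det M}{(n-1)(n-2)(n-3)},\qquad L=\Big\lfloor\frac{n-1}{3}\Big\rfloor.
\]
The quantity $\eta$ is the finite-group counterpart of $6\delta$.

\begin{theorem}[Arbitrary dependence]\label{thm:dep}
Let Assumptions \ref{a:exch}--\ref{a:mono} and \eqref{eq:size} hold, and take $\phi=1$.
\begin{enumerate}
\item[(a)] There is an $\mathcal{F}$-measurable convex combination $\bar\Delta$ of the effects $\Delta(s)$ such that, if $\E[\bar\omega I]\ne0$,
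\[
\beta=\E[\bar\omega I\bar\Delta]\big/\E[\bar\omega I].
\]
For $q=1$, $\bar\omega=\eta$. For $q=2$, $\bar\omega\ge(L\eta^2-1)/(L-1)$.
\item[(b)] Suppose that $q$ is even, $q\le L/2$, $\E[\bar\omega I]>0$ and $|\Delta(s)|\le B$ for all $s$. Let $\bar\omega^+=\max\{\bar\omega,0\}$. The local average effect $\beta^+=\E[\bar\omega^+I\bar\Delta]/\E[\bar\omega^+I]$ satisfies
\[
|\beta-\beta^+|\le2B\Big(\frac{25q}{L}\Big)^{q/2}\frac{\E[I]}{\E[\bar\omega I]},
\]
and both expectations on the right are identified.
\item[(c)] Let $e=\E[\,|\eta|\mid I=1]$. If $q$ is even and $q\le Le^2/400$, then $\E[\bar\omega I]>0$ and the bound in (b) is at most $2^{2-q}B$.
\end{enumerate}
\end{theorem}

Part (a) gives exact identification with no independence assumption in two cases: when $\det M$ has a common sign across groups, and when $\eta^2\ge1/L$ in every group. Parts (b) and (c) require neither condition. If $e$, $k/n$ and $1-k/n$ stay away from zero, $q$ can be taken proportional to $n$, and a local average effect is identified up to an error that is exponentially small in $n$. I have not optimized the constants. A larger $q$ also shifts weight toward the groups where the covariate is most informative.

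\subsection{Unweighted Effects in Large Groups}

The function $\phi$ can be used to undo the weighting. Take $q=2$. Let $\hat\delta$ be the determinant of the matrix whose columns are the mean of $\mathbf{x}_jD_j$ over unassigned units in $R$, the mean of $\mathbf{x}_jD_j$ over assigned units in $R$, and the mean of $\mathbf{x}_j(1-D_j)$ over assigned units in $R$.

\begin{proposition}[Equal weights]\label{prop:flat}
Let Assumptions \ref{a:exch}--\ref{a:clus} and \eqref{eq:size} hold with $q=2$. Suppose that $|\delta|\ge c>0$ almost surely, $|\Delta(s)|\le B$ for all $s$, and $r=\min\{\ell,|R|-\ell\}\ge1$. With $\phi=1/\max\{\hat\delta^2,c^2\}$,
\[
\big|\beta-\E_\ell[\Delta(S_R+t)\mid I=1]\big|\le\frac{12B}{c^2\sqrt r}.
\]
\end{proposition}

The target gives equal weight to all units in the class, at an exposure within four peers of the realized one. The last row of Table \ref{tab:lambda} therefore yields the average spillover effect in the whole population, up to an error of order $B/\sqrt n$ when $k/n$ stays away from zero and one.

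\section{Conclusion}\label{sec:conc}

Two-sided noncompliance, spillovers in take-up and group-level confounding do not by themselves prevent point identification of spillover effects. In the exchangeable model with cluster sampling, local average effects are identified exactly when groups have at least seven members and a relevant covariate takes at least three values. Larger groups help further, since they allow the researcher either to drop the sampling assumption or to remove the weights, at a vanishing cost.

Exchangeability is the substantive restriction that remains. It excludes take-up that reacts to peers' realized choices, and spillovers whose strength depends on the covariate of the treated peer. The results also concern identification rather than precision, and weak covariates will call for many groups. Designs that make the required covariate imbalance large on purpose are a natural next step.

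\appendix

\section{Proofs of Main Results}

\subsection{Proof of Lemma \ref{lem:triple}}

If two units in $T$ have the same type, exchanging their assignments exchanges their ranks. This reverses the sign of $\sigma_T(\mathbf{z})$ and preserves the numbers assigned and treated. The sum is therefore zero, and so is $\epsilon_T$.

Otherwise the three types are distinct. Both $\sigma_T$ and $\epsilon_T$ change sign when two units are transposed, so we may assume the order $(A,C,N)$, for which $\epsilon_T=1$. If no unit or every unit is assigned, only two ranks are possible and $\sigma_T=0$. Table \ref{tab:triple} lists the other six assignments. $\square$

\subsection{Proof of Proposition \ref{prop:kappa}}

Condition on $(V_1,\ldots,V_n)$ and on an assignment of $R$ with $\ell$ ones. Since $K=k$, we have $D_j=D_j^{Z_j}$ for every $j$, so $O$ and $S_R$ are fixed. On the event $\{Z_1=z,S_T=t\}$, we have $D_1=D_1^z$ and $Y_1=Y_1(D_1^z,S_R+t)$, so the value of $h$ is fixed as well.

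The assignment of the other $3q+1$ units is uniform over $\binom{3q+1}{k-\ell}$ vectors. By Lemma \ref{lem:triple}, the sum of $\1(S_T=t)\prod_l\sigma_{T_l}$ over the vectors with $Z_1=z$ is $\prod_l\epsilon_{T_l}$ times the number of choices of $(a_l,b_l)\in\{1,2\}^2$, $l\le q$, with $\sum_la_l=k-\ell-z$ and $\sum_lb_l=t$. This number is $\binom{q}{k-\ell-z-q}\binom{q}{t-q}$, which is positive by the choice of $\ell$ and $t$. The probability that $\ell$ units in $R$ are assigned is $\binom{|R|}{\ell}\binom{3q+1}{k-\ell}/\binom nk$. Multiplying these factors gives $c_{zt}$ and proves the identity.

Under Assumption \ref{a:clus}, given $\theta$, the triples' vectors $V_j$ are independent of each other, of $V_1$, of $(V_j)_{j\in R}$ and of $\mathbf{Z}$. Let $\Pi=\E[\mathbf{x}_i(A_i,C_i,N_i)\mid\theta]$. Expanding both determinants over permutations $\varpi,\varpi'$ of $\{1,2,3\}$,
\[
\E[\chi_T\epsilon_T\mid\theta]=\sum_{\varpi,\varpi'}\operatorname{sign}(\varpi)\operatorname{sign}(\varpi')\prod_{a=1}^3\Pi_{\varpi(a)\varpi'(a)}=6\delta.
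\]
Taking the product over the $q$ triples gives the last claim. $\square$

\subsection{Proof of Theorem \ref{thm:id} and Corollary \ref{cor:seven}}

Apply Proposition \ref{prop:kappa} with $h$ equal to $\phi f(Y_1)$, $\phi D_1f(Y_1)$ or $\phi(1-D_1)f(Y_1)$, for $z=0$ and $z=1$. Since $D_1^0=A_1$, $D_1^1-D_1^0=C_1$ and $1-D_1^1=N_1$, each row of Table \ref{tab:lambda} satisfies
\begin{equation}\label{eq:rows}
\E[\lambda_t\phi f(Y_1)]=\E_\ell[\omega\phi I\,f(Y_1(d,S_R+t))].
\end{equation}
Take $f=1$ and $f(y)=y$. For $\beta^{\mathsf{S}}$, subtract \eqref{eq:rows} at $t$ from \eqref{eq:rows} at $t+1$. For $\beta^{\mathsf{D}}$, subtract the third row from the second. In both cases, using only Assumptions \ref{a:exch}--\ref{a:mono},
\begin{equation}\label{eq:beta}
\beta=\E_\ell[\omega\phi I\,\Delta(S_R+t)]\big/\E_\ell[\omega\phi I].
\end{equation}
Under Assumption \ref{a:clus}, replace $\omega$ by $(6\delta)^q$ and cancel $6^q$. The choice $f(y)=\1(y\in\mathcal{Y})$ gives the formula for distributions.

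If $\delta\ne0$, no column of $\Pi$ is zero, so each type has positive probability given $\theta$. Take-up probabilities then lie strictly between zero and one for both assigned and unassigned units. Hence $\E[I\mid\theta]>0$ and $\P_\ell[S_R=s_0\mid\theta]>0$ for every $s_0$. Since $V_1$ and $O$ are independent given $\theta$, Assumption \ref{a:rel} makes the denominators positive. The corollary is the case $q=2$ and $\phi=\1(S_R=s_0)$, by the same conditional independence. $\square$

\subsection{Proof of Theorem \ref{thm:sharp}}

The notation introduced in this proof is local to it. Let $\Phi(\theta)$ be the observable law of the population concentrated at $\theta$. It is a finite vector of polynomials in $(p,m)$, homogeneous of degree $n$ in $p$.

\paragraph{Step 1: Reduction to linear functionals.} I prove the following claim in Steps 2--5.

\begin{quote}
\emph{If $\Lambda$ is a linear combination of the entries of $\Phi$ with $\Lambda=0$ on $\Theta_0$ and $\Lambda\ge0$ on $\Theta_+$, then $\Lambda$ does not depend on $m$, and hence $\Lambda\equiv0$.}
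\end{quote}

To see that this suffices, let $\Theta_+^*=\Theta_+$ if $J\le2$. If $J\ge3$, let $\Theta_+^*$ be the open dense subset of $\Theta_+$ on which $\delta\ne0$ for all $k=1,\ldots,n-1$. Let $\mathcal{C}$ be the convex hull of $\Phi(\Theta_+^*)$. Since $\Theta_0$ lies in the closure of $\Theta_+^*$, the point $P_0$ lies in the closure $\bar{\mathcal{C}}$.

I use two standard facts \citep[Theorems 11.6 and 6.3]{Rock}. A relative boundary point of a finite-dimensional convex set has a supporting hyperplane that does not contain the set. A convex set and its closure have the same relative interior.

If $P_0$ were not in the relative interior of $\bar{\mathcal{C}}$, some affine function would be nonnegative on $\bar{\mathcal{C}}$, zero at $P_0$, and not identically zero on $\bar{\mathcal{C}}$. Probabilities sum to one, so it can be taken to be linear. Its composition $\Lambda$ with $\Phi$ is nonnegative on $\Theta_+$ and on $\Theta_0$, and integrates to zero against a distribution with full support on $\Theta_0$. By continuity it vanishes on $\Theta_0$, which contradicts the claim.

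So $P_0$ is in the relative interior of $\mathcal{C}$. A polynomial that vanishes on $\Theta_+^*$ vanishes on $\Theta$, so the affine hull of $\mathcal{C}$ contains every observable law. All observable laws near $P_0$ thus belong to $\mathcal{C}$. Replacing $Y$ by $1-Y$ gives the same conclusion for $\Theta_-$.

\paragraph{Step 2: The structure of $\Lambda$.} By homogeneity, let $p$ range over the whole positive orthant. Number the pairs $(z,w)$ as \emph{cells} $c=nz+w+1\in\{1,\ldots,2n\}$, and number the types so that type $\xi\in\{1,\ldots,2n+1\}$ is treated in cell $c$ if and only if $\xi\le c$. At saturation $k$, unassigned units are in cell $k+1$ and assigned units in cell $n+k$. Every cell belongs to exactly one saturation. Saturations $0$ and $n$ have the single cells $1$ and $2n$.

For an array $b=(b_{x\xi d})$ with entries in $(0,1)$, define the array $v=v(p,b)$ by
\[
v_c(x,d,y)=\sum_{\xi:\,\1(\xi\le c)=d}p_{x\xi}\,b_{x\xi d}^{\,y}(1-b_{x\xi d})^{1-y}.
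\]
Call a real array \emph{balanced} if $\sum_{d,y}v_c(x,d,y)$ does not depend on $c$, for every $x$. Balanced arrays form a linear space $\mathcal{B}$ of dimension $J(6n+1)$, which contains $v(p,b)$. The array $v(p,b)$ is a linear function of the $J(6n+1)$ numbers
\[
p_{x\xi},\qquad p_{x\xi}b_{x\xi1}\ \ (\xi\le2n),\qquad p_{x\xi}b_{x\xi0}\ \ (\xi\ge2).
\]
This function is injective, because the numbers are recovered by differencing across cells. Hence the arrays $v(p,b)$ fill an open subset of $\mathcal{B}$, and \emph{a polynomial that vanishes at every $v(p,b)$ vanishes on $\mathcal{B}$}.

For $t=0,\ldots,n$, let $b^t_{x\xi d}=m_{x\xi}(d,t-d)$. Here $m(1,-1)$ and $m(0,n)$ are dummy parameters on which nothing depends. The probability of observing $(x_j,d_j,y_j)_{j\le n}$, with $\sum_jd_j=t$, is $\prod_jv_{c_j}(x_j,d_j,y_j)$ evaluated at $v(p,b^t)$, where $c_j$ is unit $j$'s cell. Therefore
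\[
\Lambda=\sum_{t=0}^n\Lambda_t(v(p,b^t)),
\]
where each monomial of the polynomial $\Lambda_t$ has $t$ factors with $d=1$ and, for some $k$, has $k$ factors from the assigned cell and $n-k$ from the unassigned cell of saturation $k$. Define
\[
F_{cxdt}=\frac{\partial\Lambda_t}{\partial v_c(x,d,1)}-\frac{\partial\Lambda_t}{\partial v_c(x,d,0)},
\]
so that
\begin{equation}\label{eq:deriv}
\frac{\partial\Lambda_t(v(p,b))}{\partial b_{x\xi d}}=p_{x\xi}\sum_{c:\,\1(\xi\le c)=d}F_{cxdt}.
\end{equation}
The polynomial $F_{cxdt}$ has degree $n-1$ and involves only the cells of $c$'s saturation $k$. Each of its monomials has $t-d$ factors with treatment status 1. It has $k$ factors from the assigned cell if $c$ is unassigned, and $k-1$ if $c$ is assigned. To prove the claim, it suffices to show that every $F_{cxdt}$ vanishes at every $v(p,b)$.

\paragraph{Step 3: Twin groups and a degree bound.} Fix $k\in\{1,\ldots,n-1\}$. Let $\mathsf{A},\mathsf{C},\mathsf{N}\in\mathbb{R}^J$ be the sums of the vectors $(p_{x\xi})_x$ over $\xi\le k+1$, over $k+1<\xi\le n+k$, and over $\xi>n+k$. Call a positive $p$ \emph{degenerate at $k$} if $\mathsf{C}=\alpha\mathsf{N}+\gamma\mathsf{A}$ for some distinct $\alpha,\gamma>0$. In that case $u=\gamma/\alpha\ne1$ satisfies
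\[
\mathsf{N}+\mathsf{C}+u\mathsf{A}=(1+\alpha)(\mathsf{N}+u\mathsf{A}),\qquad
\mathsf{N}+u(\mathsf{C}+\mathsf{A})=(1+\gamma)(\mathsf{N}+u\mathsf{A}).
\]
Starting from $v=v(p,b)$, multiply the entries with $d=1$ by $u$, divide cell $k+1$ by $1+\alpha$, and divide cell $n+k$ by $1+\gamma$. By the display, both cells now have covariate marginal $\mathsf{N}+u\mathsf{A}$. Fill the other cells in any way with the same marginal. The result is an array $\tilde v\in\mathcal{B}$, the \emph{twin} of $v$.

\begin{lemma}\label{lem:degree}
Let $n\le6$ or $J\le2$. Let $H(p)$ be a polynomial of degree at most $n-1$ that is nonnegative on the positive orthant and vanishes at every $p$ that is degenerate at $k$. Then $H\equiv0$.
\end{lemma}

\begin{proof}
If $J=1$, every positive $p$ is degenerate. If $J=2$, take a positive $p$ with $\mathsf{A},\mathsf{N}$ linearly independent and $\mathsf{C}=\mathsf{N}+2\mathsf{A}$. All nearby points are degenerate. In both cases $H$ vanishes on an open set, so $H\equiv0$.

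Now let $n\le6$. Degenerate points are interior minimizers of $H$, so $\nabla H$ vanishes there too. Fix a type $\xi_0$ that enters $\mathsf{C}$, and solve $\mathsf{C}=\alpha\mathsf{N}+\gamma\mathsf{A}$ for $(p_{x\xi_0})_x$. This expresses $p$ as a polynomial function of $\alpha$, $\gamma$ and the remaining coordinates, and a nonempty open set of these arguments gives degenerate points. Hence $H$ and $\nabla H$ vanish for all real values of the arguments, that is, at every real $p$ for which $\mathsf{C}$ is in the span of $\mathsf{A}$ and $\mathsf{N}$.

This includes all points with $\mathsf{C}=0$. A point with $\mathsf{N}=0$ is the limit of points with $\mathsf{N}=\varepsilon\mathsf{C}$ as $\varepsilon\to0$, and similarly for $\mathsf{A}=0$. So $H$ and $\nabla H$ vanish whenever one of the three vectors is zero.

Take any $p$, and multiply the three blocks of coordinates that enter $\mathsf{A}$, $\mathsf{C}$ and $\mathsf{N}$ by scalars $a_1$, $a_2$ and $a_3$. As a polynomial in $(a_1,a_2,a_3)$, $H$ vanishes with its gradient on each coordinate plane, and is thus divisible by $a_1^2a_2^2a_3^2$. Its degree is at most five, so it is zero. Setting $a_1=a_2=a_3=1$ gives $H(p)=0$.
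\end{proof}

\paragraph{Step 4: Spillover effects.} The set $\Theta_0$ corresponds to $b^0=\cdots=b^n$, and the closure of $\Theta_+$ contains all points with $b^0\le\cdots\le b^n$ entry by entry. Fix $x$ and $d$, and write $F_{ct}=F_{cxdt}$ and $H_{cr}=\sum_{t\ge r}F_{ct}$. As $\xi$ varies, the set of cells in \eqref{eq:deriv} is $\{c\ge\xi\}$ if $d=1$ and $\{c<\xi\}$ if $d=0$. In either case the cells enter one at a time.

Differentiate the identity $\sum_t\Lambda_t(v(p,b))=0$ in $b_{x\xi d}$ and difference across $\xi$. This gives $\sum_tF_{ct}=0$ for each $c$ at every $v(p,b)$, and hence on $\mathcal{B}$. Next, start at a point of $\Theta_0$ and raise $b^t_{x\xi d}$ by the same small amount for all $t\ge r$. Since $\Lambda$ starts at zero and stays nonnegative,
\begin{equation}\label{eq:pos}
\sum_{c:\,\1(\xi\le c)=d}H_{cr}\ge0\qquad\text{at every }v(p,b),\text{ for all }\xi\text{ and }r=1,\ldots,n.
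\end{equation}

I show by induction on the cells, in the order in which they enter, that $H_{cr}=0$ at every $v(p,b)$ for all $r$. If this holds for the cells before $c$, then \eqref{eq:pos} gives $H_{cr}\ge0$. Suppose that $c$ belongs to a saturation $k\in\{1,\ldots,n-1\}$, and let $p$ be degenerate at $k$. Then $F_{ct}(\tilde v)$ equals $u^tF_{ct}(v)$ times a positive factor that does not depend on $t$. Since $\sum_tF_{ct}$ vanishes at both $v$ and $\tilde v$, summation by parts gives
\[
0=\sum_{t=0}^nu^tF_{ct}(v)=(u-1)\sum_{r=1}^nu^{r-1}H_{cr}(v).
\]
As $u\ne1$ and each $H_{cr}(v)$ is nonnegative, all of them are zero. Lemma \ref{lem:degree}, applied for each fixed $b$, shows that $H_{cr}=0$ for all $p$. If instead $c\in\{1,2n\}$, then $F_{ct}$ involves a single cell, and any entries for that cell extend to an element of $\mathcal{B}$. The last display then holds with $u=2$ at every $p$, with the same conclusion. This completes the induction.

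Finally, $F_{ct}=H_{ct}-H_{c,t+1}$ with $H_{c0}=H_{c,n+1}=0$, so every $F_{ct}$ vanishes.

\paragraph{Step 5: Direct effects.} Now $\Theta_0$ consists of the points with $m(1,s)=m(0,s)=\mu_s$, for arbitrary arrays $\mu_s$. At such a point, the entries of $b^t$ with $d=1$ are $\mu_{t-1}$ and those with $d=0$ are $\mu_t$. Hence any single $b^t$ is unrestricted. Fix $x$ and $s\in\{0,\ldots,n-1\}$. Let $F_c=F_{c,x,1,s+1}$, evaluated at $v(p,b^{s+1})$, and $F'_c=F_{c,x,0,s}$, evaluated at $v(p,b^s)$.

Moving $m_{x\xi}(1,s)$ and $m_{x\xi}(0,s)$ together keeps $\Lambda$ at zero, and raising only the former keeps it nonnegative. By \eqref{eq:deriv},
\[
\sum_{c\ge\xi}F_c+\sum_{c<\xi}F'_c=0,\qquad\sum_{c\ge\xi}F_c\ge0,\qquad\xi=1,\ldots,2n+1.
\]
The equalities give $F_c=F'_c$ and $\sum_cF_c=0$. The inequalities then give $\sum_{c<\xi}F_c\le0$. Because $b^{s+1}$ is unrestricted, $\sum_cF_c=0$ holds on $\mathcal{B}$.

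Each monomial of $F_c$ has $s$ treated and $n-1-s$ untreated factors. Given balanced entries for one saturation, fill all other cells so that their treated entries are zero if $s\ge1$, and their untreated entries are zero if $s=0$. The polynomials $F_c$ of those cells then vanish. It follows that, on $\mathcal{B}$,
\[
F_1=F_{2n}=0,\qquad F_{k+1}+F_{n+k}=0,\quad k=1,\ldots,n-1.
\]
Let $p$ be degenerate at $k$, and evaluate the last identity at the twin $\tilde v$. Multiplying by $u^{-s}(1+\alpha)^{n-k}(1+\gamma)^k$ gives
\[
(1+\alpha)F_{k+1}(v)+(1+\gamma)F_{n+k}(v)=0.
\]
Since $\alpha\ne\gamma$ and $F_{k+1}(v)+F_{n+k}(v)=0$, we get $F_{k+1}(v)=0$.

Now use induction on $k=1,\ldots,n-1$. If $F_1,\ldots,F_k$ vanish, then $-F_{k+1}\ge0$ at every $v(p,b)$, and Lemma \ref{lem:degree} gives $F_{k+1}=0$ there. Hence all $F_c$ vanish, and so do all $F'_c$. The remaining polynomials $F_{c,x,1,0}$ and $F_{c,x,0,n}$ are zero by construction. This proves the claim and the theorem. $\square$

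\section{Proofs of Additional Results}

\subsection{Proof of Lemma \ref{lem:clt}}

The weights are bounded, so $Q_g$ and $Q'_g$ are iid with finite variances. Write $\sqrt G(\hat\beta-\beta)=\sqrt G(\bar Q-\beta\bar Q')/\bar Q'$, and apply the central limit theorem to the numerator and the law of large numbers to the denominator. $\square$

\subsection{Proof of Theorem \ref{thm:dep}}

The proof uses the following inequality. Its proof rests on the classical three-term recurrence for Krawtchouk polynomials.

\begin{lemma}\label{lem:exch}
Let $\psi_1,\ldots,\psi_L$ be exchangeable random variables in $[-1,1]$, and let $q$ be even with $2\le q\le L/2$. Then
\[
\E[\psi_1\cdots\psi_q]\ge(\E[\psi_1]/2)^q-(25q/L)^{q/2}.
\]
\end{lemma}

\begin{proof}
Replace the $\psi_l$ by conditionally independent signs with conditional means $\psi_l$. This preserves exchangeability and both expectations, so we may assume $\psi_l\in\{-1,1\}$. Let $y=\sum_l\psi_l/L$, $p_j=\E[\psi_1\cdots\psi_j\mid y]$ and $r=\sqrt{q/L}$. Then $p_0=1$ and $p_1=y$. Multiplying $\psi_1\cdots\psi_j$ by $\sum_l\psi_l$ gives
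\[
Ly\,p_j=(L-j)p_{j+1}+j\,p_{j-1}.
\]
Since $q$ is even, $p_q$ is an even function of $y$, so suppose that $y\ge0$.

If $y\ge2r$, then $p_{j+1}\ge(y/2)p_j>0$ for all $j<q$. This holds for $j=0$. If it holds for $j-1$, then
\[
(L-j)p_{j+1}\ge Lp_j(y-2r^2/y)\ge Lp_jy/2.
\]
Thus $p_q\ge(y/2)^q$.

If $y<2r$, the recurrence gives $|p_{j+1}|\le4r|p_j|+2r^2|p_{j-1}|$ for $1\le j<q$. Since $4(4.5)+2\le4.5^2$, induction gives $|p_q|\le(4.5r)^q$. Also $(y/2)^q\le r^q$ and $1+4.5^q\le5^q$.

In both cases $p_q\ge(y/2)^q-(5r)^q$. Take expectations and apply Jensen's inequality.
\end{proof}

\paragraph{Part (a).} Given $(V_1,\ldots,V_n)$, the law of $S_R$ under $\P_\ell$ depends only on the number of units of each type in $R$. If $\omega\ne0$, every triple has one unit of each type, so these numbers equal the totals among unit 1's peers minus $q$. On $\{\omega\ne0\}$, this law therefore equals an $\mathcal{F}$-measurable distribution $\nu$. If some total is below $q$, then $\omega=0$ for every ordering and $\nu$ may be chosen arbitrarily. Let $\bar\Delta=\sum_s\nu(s)\Delta(s+t)$. Both $I$ and $\bar\Delta$ are $\mathcal{F}$-measurable, so
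\[
\E_\ell[\omega I\Delta(S_R+t)]=\E[\omega I\bar\Delta]=\E[\bar\omega I\bar\Delta],\qquad\E_\ell[\omega I]=\E[\bar\omega I].
\]
The formula for $\beta$ now follows from \eqref{eq:beta}.

Extend $T_1,\ldots,T_q$ to $L$ disjoint triples of peers, and let $\psi_l=\epsilon_{T_l}\chi_{T_l}$. Members are listed in random order, so the $\psi_l$ are exchangeable given $\mathcal{F}$. By the Cauchy--Binet formula, the sum of $\epsilon_T\chi_T$ over all ordered triples of distinct peers is $6\det M$. Hence $\E[\psi_1\mid\mathcal{F}]=\eta$, which is the claim for $q=1$. For $q=2$,
\[
L^2\eta^2\le\E\big[(\textstyle\sum_l\psi_l)^2\mid\mathcal{F}\big]\le L+L(L-1)\bar\omega.
\]

\paragraph{Part (b).} Let $\varepsilon=(25q/L)^{q/2}$. Lemma \ref{lem:exch}, applied conditionally on $\mathcal{F}$, gives
\begin{equation}\label{eq:lower}
\bar\omega\ge(\eta/2)^q-\varepsilon.
\end{equation}
So $\bar\omega^-=\bar\omega^+-\bar\omega$ is at most $\varepsilon$. Since $\E[\bar\omega^+I(\bar\Delta-\beta^+)]=0$ and $|\bar\Delta-\beta^+|\le2B$,
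\[
|\beta-\beta^+|=\frac{|\E[\bar\omega^-I(\bar\Delta-\beta^+)]|}{\E[\bar\omega I]}\le\frac{2B\varepsilon\,\E[I]}{\E[\bar\omega I]}.
\]
Here $\E[\bar\omega I]$ is the denominator of the estimand, and $\E[I]$ is determined by the take-up rates of assigned and unassigned units.

\paragraph{Part (c).} Since $e\le1$, the condition on $q$ implies $q\le L/2$. It also gives $\varepsilon\le(e/4)^q$. By \eqref{eq:lower} and Jensen's inequality, $\E[\bar\omega\mid I=1]\ge(e/2)^q-(e/4)^q>0$. The bound in (b) is therefore at most $2B/(2^q-1)\le2^{2-q}B$. $\square$

\subsection{Proof of Proposition \ref{prop:flat}}

Work under $\P_\ell$, and condition on $\theta$ and $\mathbf{Z}$. The three columns defining $\hat\delta$ have means $\E[\mathbf{x}_iA_i\mid\theta]$, $\E[\mathbf{x}_i(A_i+C_i)\mid\theta]$ and $\E[\mathbf{x}_iN_i\mid\theta]$, and the determinant of these means is $\delta$. Each column is an average of at least $r$ iid vectors of norm at most one, so its expected distance from its mean is at most $r^{-1/2}$. Replacing one column at a time and using Hadamard's inequality gives $\E_\ell[|\hat\delta-\delta|\mid\theta]\le3/\sqrt r$, as well as $|\delta|,|\hat\delta|\le1$.

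Let $\pi=\delta^2\phi$. Since $\delta^2\ge c^2$,
\[
|\pi-1|\le|\delta^2-\hat\delta^2|/c^2\le2|\hat\delta-\delta|/c^2.
\]
Given $\theta$, $\pi$ is independent of $I$, so $\E_\ell[|\pi-1|I]\le6\,\E[I]/(c^2\sqrt r)$. By Theorem \ref{thm:id}, $\E_\ell[\pi I(\Delta(S_R+t)-\beta)]=0$ and $|\beta|\le B$. Hence
\[
\big|\E_\ell[I(\Delta(S_R+t)-\beta)]\big|=\big|\E_\ell[(1-\pi)I(\Delta(S_R+t)-\beta)]\big|\le\frac{12B\,\E[I]}{c^2\sqrt r}.
\]
Dividing by $\E[I]$ completes the proof. $\square$

\end{document}
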